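\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Hcal{{\mathcal H}}
\def\Jcal{{\mathcal J}}
\def\Ocal{{\mathcal O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The first Andreotti--Mayer locus]
{Tangent Theta Divisors and the First Andreotti--Mayer Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto and van der Geer proved that for $g\geq 4$ the components of the
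Andreotti--Mayer locus $N_{g,1}$ have codimension at least $3$ in $\Acal_g$,
and that codimension $3$ does not occur beyond genus $5$. We give a short
proof, which uses only degenerations of torus rank one and no induction on
the genus. The main step is to compute the class of a curve along which a
theta divisor touches one of its translates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One approach to the Schottky problem is to recognize Jacobians by the size of
the singular locus of their theta divisor. For this purpose Andreotti and
Mayer \cite{AM} considered, in the moduli space $\Acal_g$ of complex
principally polarized abelian varieties $(X,\Theta)$ of dimension $g$, the
loci $N_{g,k}$ defined by $\dim\Sing(\Theta)\geq k$. They found the closure
$\Jcal_g$ of the locus of Jacobians among the components of $N_{g,g-4}$, and
the closure $\Hcal_g$ of the locus of hyperelliptic Jacobians among those of
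$N_{g,g-3}$. The locus $N_{g,0}$ is a divisor, and Mumford \cite{Mu} showed
that $N_{g,1}$ has codimension at least $2$. Ciliberto and van der Geer
conjectured a sharp bound for the codimension of $N_{g,k}$ (see
\cite{CG1,CG2}), and in \cite{CG2} they settled the case $k=1$ as follows.
Here $\Acal_{g,(1,g-1)}$ is the locus of products with an elliptic factor.

\begin{theorem}[Ciliberto--van der Geer]\label{th:main}
For $g\geq 4$ every irreducible component $N$ of $N_{g,1}$ has codimension at
least $3$ in $\Acal_g$. The codimension equals $3$ in precisely these cases:
\begin{itemize}
\item[(i)] $g=4$ and $N=\Hcal_4$ or $N=\Acal_{4,(1,3)}$;
\item[(ii)] $g=5$ and $N=\Jcal_5$.
\end{itemize}
\end{theorem}

For $g=4,5$ the components of $N_{g,1}$ had been listed earlier by means of
Prym varieties, and we quote these lists, as does \cite{CG2}. What has to be
shown is that the codimension is at least $4$ when $g\geq 6$.

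The only proof we know of is the one in \cite{CG2}. It obtains the bound $3$
from Segre's theorem on pencils of singular quadrics, and excludes equality by
induction on $g$. The induction involves the strata of the Voronoi
compactification up to torus rank $4$, Debarre's theorem \cite{D2} that
$N_{g,0}$ has two components, results of Kempf and Schreyer on osculating
cones, and the discriminant of a net of quadrics. We need none of these.

Our argument runs as follows. A component of codimension at most $3$ has
degenerations of torus rank one, because one of its Hecke translates contains
products with a varying elliptic curve. These degenerations yield a large
family of triples $(B,\Xi,b)$, where $(B,\Xi)\in\Acal_{g-1}$ and $\Xi$ touches
its translate by $b$ along a curve $C$. We show that $C$ has $m$ times the
minimal class, where $m$ is the number of singular points of $\Xi$ on $C$.
These points inject into the intersection of a line with a quadric, so
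$m\leq 2$. But such curves have too few moduli.

From \cite{CG2} we take the plan of studying curves of tangency at the
boundary and of ending with twice the minimal class. That such a curve passes
through a singular point of $\Xi$, and how it behaves at an ordinary double
point, was also observed there. The use of Hecke translates adapts an argument
of Colombo and Pirola \cite{CP} and Izadi \cite{Iz}; see also \cite{GMST}.
Other debts are noted where they arise. The main new points are the formula
for $m$ and the bound $m\leq 2$ (Propositions \ref{prop:class} and
\ref{prop:two}), and the passage to the limit in Proposition \ref{prop:limit},
which makes induction unnecessary. No result of \cite{CG2} is assumed.

\section{The heat equation and conormal quadrics}\label{sec:heat}

Throughout, $(B,\Xi)$ is a principally polarized abelian variety of dimension
$n$ with $\Xi$ symmetric, and $\Xi_b=\Xi+b$. We write
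$B=\CC^n/(\ZZ^n+\sigma\ZZ^n)$ with $\sigma$ in the Siegel space $\HH_n$, so
that $\Xi$ is the divisor of Riemann's theta function $\xi(\sigma,z)$. A
\emph{very general} point of a variety is one outside a countable union of
proper subvarieties.

We recall two standard facts on the Picard number $\rho(B)$. Both rest on the
identification of the N\'eron--Severi group with the group of symmetric
endomorphisms of $B$ (see \cite[Ch.~5]{BL}).

\begin{itemize}
\item[(A)] If $\rho(B)=1$, then $\Xi$ generates the N\'eron--Severi group,
every symmetric endomorphism is an integer, and $B$ is simple. So every curve
generates $B$, and no non-zero holomorphic $1$-form on $B$ restricts to zero
on a curve.
\item[(B)] The locus $\rho>1$ in $\Acal_n$ is a countable union of
subvarieties of codimension at least $n-1$. Indeed, a symmetric endomorphism
which is not an integer splits $T_{B,0}$ into at least two eigenspaces $V_j$,
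and the first order deformations preserving it lie in
$\bigoplus{\rm Sym}^2V_j\subset{\rm Sym}^2T_{B,0}$.
\end{itemize}

The symbols $d$, $\partial_j$ and $\Hess$ refer to the variables $z$. For a
symmetric matrix $a$, viewed as a tangent vector to $\HH_n$, we let
$\partial_a$ be the derivative in the direction $a$. If $\eta$ is $\xi$ or one
of its derivatives in $z$, the heat equation reads
\begin{equation}\label{eq:heat}
4\pi i\,\partial_a\eta=\tr(a\cdot\Hess\eta).
\end{equation}
Using the trace, we regard cotangent vectors to $\HH_n$ as quadratic forms on
$\CC^n$.

The next proposition is known. Part (i) goes back to Mumford \cite{Mu} and
Debarre (see \cite[\S 2]{CG1}), and part (ii) is contained in \cite{CG2}. We
prove (ii) with polar curves, a device from equisingularity theory \cite{Te}.

\begin{proposition}\label{prop:heat}
Let $D\subseteq\Acal_n$ be an irreducible subvariety of codimension $c<n-1$,
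and let $(B,\Xi)$ be a very general point of $D$. Then $\rho(B)=1$ and:
\begin{itemize}
\item[(i)] $\dim\Sing(\Xi)\leq c-1$; in particular $\Xi$ is smooth if $c=0$;
\item[(ii)] if $c=1$, all singular points of $\Xi$ are ordinary double points,
and they have the same tangent cone in $\PP(T_{B,0})$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\rho(B)=1$ by (B). Let $U$ be a small smooth neighbourhood of
$\sigma$ in the preimage of $D$ in $\HH_n$, and let $W$ be its conormal space
at $\sigma$, so that $\dim W=c$. Let $x$ be a point of multiplicity $r\geq 2$
on $\Xi$. Stratify the relative singular locus over $D$ by multiplicity. By
generic smoothness, $x$ extends to a holomorphic section $x(\sigma)$ over $U$
consisting of points of multiplicity $r$. If $\eta$ is a derivative of $\xi$
of order $r-2$, then $\eta$ and $d\eta$ vanish along this section. The chain
rule gives $\partial_a\eta=0$ at $x$ for all $a$ tangent to $U$, and so by
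\eqref{eq:heat}
\begin{equation}\label{eq:conormal}
\Hess\eta\,(x)\in W.
\end{equation}

(i) Let $R$ be a component of $\Sing(\Xi)$ and $r$ the multiplicity at its
general point. Choose $\eta$ of order $r-2$ with $\Hess\eta$ not identically
zero on $R$. The entries of $\Hess\eta$ are sections of $\Ocal_R(\Xi)$, and by
\eqref{eq:conormal} they define a rational map $R\dashrightarrow\PP(W)$. Since
$d\eta$ vanishes on $R$, the vectors tangent to $R$ at $x$ lie in the kernel
of $\Hess\eta\,(x)$. The tangents to a curve in a fibre would therefore lie in
a fixed hyperplane, which (A) forbids. Hence $\dim R\leq c-1$.

(ii) Let $x(\sigma)$ be a section as above, and let $Q$ span the conormal line
of $U$. By (i) we may assume that $x(\sigma)$ is an isolated singular point,
hence an isolated critical point of $\xi(\sigma,\cdot)$, for all $\sigma\in U$.

We first show that $Q$ is non-degenerate at a general point of $U$. Fix an
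index $j$. The $n-1$ equations $\partial_l\xi=0$, $l\neq j$, define an
analytic subset of $U\times\CC^n$. Let $P$ be a component of it containing the
graph of $x$. Then $\dim P\geq\dim U+1$, and the graph is a component of
$P\cap\{\partial_j\xi=0\}$, so it is a divisor in $P$. The normalization of
$P$ is smooth over the general point of this divisor. For general
$\sigma\in U$ we thus get a local holomorphic map
$(\sigma,s)\mapsto z(\sigma,s)$ and an integer $k\geq 1$ with
\begin{equation}\label{eq:polar}
z(\sigma,0)=x(\sigma),\qquad (d\xi)(\sigma,z(\sigma,s))=s^k e_j,
\end{equation}
where $e_j$ is the $j$-th basis vector. The function $\xi(\sigma,z(\sigma,s))$
vanishes for $s=0$ and its derivative in $s$ is divisible by $s^k$, so it is
itself divisible by $s^k$. Differentiate it in a direction $a$ tangent to $U$.
By \eqref{eq:polar} we get $(\partial_a\xi)(\sigma,z(\sigma,s))\equiv 0$
modulo $s^k$. So for fixed $\sigma$ the heat equation gives
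$\Hess\xi\equiv\lambda(s)Q$ modulo $s^k$ along the arc $z(\sigma,s)$, for some
function $\lambda$. Differentiating \eqref{eq:polar} in $s$, we find
$$
k s^{k-1}e_j=\Hess\xi\cdot\frac{\partial z}{\partial s}\equiv
Q\cdot\lambda(s)\frac{\partial z}{\partial s}\pmod{s^k}.
$$
The coefficient of $s^{k-1}$ shows that $e_j$ lies in the image of $Q$. This
holds for every $j$, so $Q$ is non-degenerate.

Suppose now that $x$ has multiplicity $r\geq 3$. Some derivative of order
$r-3$ of the leading form of $\xi$ at $x$ is a non-zero cubic form. By
\eqref{eq:conormal} its first derivatives are all multiples of $Q$. So the
cubic depends on a single linear form and $Q$ has rank one, a contradiction.
Thus $r=2$, and the tangent cone is $Q=0$ by \eqref{eq:conormal}.
\end{proof}

\section{Curves of tangency of two theta divisors}\label{sec:tangency}

In this section and the next we assume that $n\geq 5$ and $\rho(B)=1$. Let
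$$
\gamma\colon\Xi_{\rm sm}\to\check\PP=\PP(T_{B,0}^\vee)
$$
be the Gauss map on the smooth locus of $\Xi$. We view $\gamma(z)$ as a
hyperplane in $T_{B,0}$. By (A) the fibres of $\gamma$ are finite.

\begin{definition}
We set
$$
T=\{(z,b)\in B\times B:\ z,\,z-b\in\Xi_{\rm sm},\ \gamma(z)=\gamma(z-b)\}
$$
and write $T_b\subset B$ for the fibre over $b$. A \emph{curve of tangency}
for $b$ is the closure in $B$ of an irreducible curve in $T_b$.
\end{definition}

\begin{lemma}\label{lem:dim}
One has:
\begin{itemize}
\item[(i)] the map $T\to\check\PP$, $(z,b)\mapsto\gamma(z)$, has finite
fibres, and the set of $b$ for which $T_b$ is infinite has dimension at most
$n-2$;
\item[(ii)] if $\Sing(\Xi)$ is finite, then $\dim T_b\leq n-3$ for all
$b\neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
The hyperplane $\gamma(z)$ leaves finitely many choices for $z$ and for $z-b$.
So $\dim T\leq n-1$, and (i) follows.

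For (ii), which is a variant of a result of Beauville and Debarre \cite{BD},
let $L$ be a general very ample divisor on $B$. Then $L$ and $Y=\Xi\cap L$ are
smooth, and $\dim Y\geq 3$. By the Lefschetz theorem, applied twice,
$\Pic(B)\to\Pic(Y)$ is an isomorphism. Every prime divisor on $Y$ is therefore
numerically a positive integral multiple of $\Xi|_Y$, and so the divisor
$\Xi_b|_Y$ is prime. But a component of $T_b\subseteq\Xi\cap\Xi_b$ of
dimension $n-2$ would give a multiple component of $\Xi_b|_Y$.
\end{proof}

Let $C\subset B$ be an irreducible curve, $f\colon\tilde C\to B$ its
normalization, and $J=\Pic^0(\tilde C)$. The homomorphisms
$$
f_*\colon J\to B,\ \ \sum n_p\,p\mapsto\sum n_p f(p),\qquad
f^*\colon B\to J,\ \ b\mapsto f^*\Ocal_B(\Xi_b-\Xi)
$$
are adjoint for the principal polarizations, and $f_*$ is surjective. By (A)
the endomorphism $f_*f^*$ is a positive integer, which we call $m(C)$.
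Equivalently, the class of $C$ is $m(C)$ times the minimal class
$\Xi^{n-1}/(n-1)!$.

\begin{proposition}\label{prop:class}
Suppose that $\Sing(\Xi)$ is finite, and let $G\subset B$ be the countable
subgroup it generates. Let $b\in B$ have infinite order modulo $G$, and let
$C$ be a curve of tangency for $b$. Then $m(C)=\deg E$, where $E$ is the
divisor of common zeros on $\tilde C$ of the sections
$\partial_1\xi,\ldots,\partial_n\xi$ of $f^*\Ocal_B(\Xi)$. In particular $C$
meets $\Sing(\Xi)$.
\end{proposition}

\begin{proof}
Let $E'$ be the divisor of common zeros of the sections $\partial_j\xi(z-b)$
of $f^*\Ocal_B(\Xi_b)$. The two systems of sections define the same morphism
$\tilde C\to\check\PP$. Pulling back $\Ocal(1)$ gives
$f^*\Ocal_B(\Xi)(-E)\cong f^*\Ocal_B(\Xi_b)(-E')$. So $E$ and $E'$ have the
same degree $k$, and $f^*(b)$ is the class of $E'-E$. Now $f$ maps the support
of $E$ into $\Sing(\Xi)$ and that of $E'$ into $\Sing(\Xi)+b$. Hence
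$$
m(C)\,b=f_*(E'-E)\equiv k\,b\pmod G,
$$
and $m(C)=k$ by the assumption on $b$.
\end{proof}

Note that the assumption excludes only countably many $b$. We come to the
central step of the proof.

\begin{proposition}\label{prop:two}
Suppose that the singular points of $\Xi$ are ordinary double points, all with
the same tangent cone $Q$. Let $Z\subset B$ be an irreducible subvariety of
dimension $n-2$ such that $T_b$ is infinite for general $b\in Z$. Then for
very general $b\in Z$ there is a curve of tangency $C$ for $b$ with
$m(C)\leq 2$.
\end{proposition}

\begin{proof}
Let $Q^\vee\subset\check\PP$ be the dual quadric. For a smooth point $b$ of
$Z$, the hyperplanes containing the tangent space $T_{Z,b}$ form a line
$\ell_b\subset\check\PP$.

Choose a component of $T\cap(B\times Z)$ that dominates $Z$ with infinite
fibres. By Lemma \ref{lem:dim}(i) it has dimension $n-1$ and dominates
$\check\PP$. So it has a smooth dense open subset $T'$ which maps submersively
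to the smooth locus of $Z$ and on which $\gamma(z)\notin Q^\vee$. If
$(\dot z,\dot b)$ is tangent to $T'$ at $(z,b)$, then $\dot z$ and
$\dot z-\dot b$ both lie in the hyperplane $\gamma(z)=\gamma(z-b)$, and hence
so does $\dot b$. (This is the computation behind the convolution of conormal
varieties, cf.\ \cite{Kr}.) Therefore
\begin{equation}\label{eq:line}
\gamma(z-b)\in\ell_b\setminus Q^\vee\qquad\text{for all }(z,b)\in T'.
\end{equation}

Let $b\in Z$ be very general and let $C$ be the closure of a component of the
fibre of $T'$ over $b$. By \eqref{eq:line} the line $\ell_b$ is not contained
in $Q^\vee$, so it meets $Q^\vee$ in at most two points.

Take $x\in C\cap\Sing(\Xi)$. As $b\notin G$, the divisor $\Xi_b$ is smooth at
$x$. Its tangent hyperplane $\gamma(x-b)$ lies on $\ell_b$, by \eqref{eq:line}
and continuity. Near $x$ the curve $C$ is contained in the critical scheme of
the function $\xi|_{\Xi_b}$. The Zariski tangent space to this scheme at $x$
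is the kernel of the restriction of $Q$ to $\gamma(x-b)$. Since $Q$ is
non-degenerate, the kernel has dimension one if $\gamma(x-b)\in Q^\vee$, and
is zero otherwise. We conclude that $\gamma(x-b)\in\ell_b\cap Q^\vee$ and that
$C$ is smooth at $x$. As the $\partial_j\xi$ generate the maximal ideal at
$x$, the divisor $E$ of Proposition \ref{prop:class} is reduced, and
$$
m(C)=\#\bigl(C\cap\Sing(\Xi)\bigr).
$$

It remains to see that the map $x\mapsto\gamma(x-b)$ from $C\cap\Sing(\Xi)$ to
$\ell_b\cap Q^\vee$ is injective. If $\gamma(x-b)=\gamma(y-b)$ with $x\neq y$,
then $x-b\in T_{x-y}$. So $b$ lies in one of the finitely many sets
$x-T_{x-y}$, with $x\neq y$ in $\Sing(\Xi)$. These have dimension at most
$n-3$ by Lemma \ref{lem:dim}(ii), and a general point of $Z$ avoids them.
\end{proof}

\section{Curves of at most twice the minimal class}\label{sec:twice}

These curves have been classified by Welters \cite{We}. We need only a bound
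on their moduli, which follows at once from the involution he uses. Recall
Torelli's theorem in its precise form \cite[\S 12]{Mi}: for a smooth
projective curve of genus at least $2$, an automorphism $\iota$ is determined
by its action $\iota_*$ on the Jacobian, and every automorphism of the
polarized Jacobian is of the form $\pm\iota_*$.

\begin{lemma}\label{lem:moduli}
If $C\subset B$ is an irreducible curve with $m(C)\leq 2$, then $\tilde C$ can
be defined over a subfield of $\CC$ of transcendence degree at most $3n$ over
$\QQ$.
\end{lemma}

\begin{proof}
Put $m=m(C)$ and $\epsilon=1-\frac{2}{m}f^*f_*$. This is a symmetric
endomorphism of $J$. From $f_*f^*=m$ we get $\epsilon^2=1$ and
$f_*\epsilon=-f_*$, and the $(-1)$-eigenspace of $\epsilon$ on $T_{J,0}$ has
dimension $n$. A symmetric involution preserves the polarization, so
$\epsilon=\pm\iota_*$ for an automorphism $\iota$ of $\tilde C$ with
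$\iota^2=1$.

If $\epsilon=\iota_*$, then $\tilde C$ is a double cover of a curve of genus
$h$ with $2r$ branch points, where $n=g(\tilde C)-h=h-1+r$. Such covers depend
on $3h-3+2r=3n-r$ parameters.

If $\epsilon=-\iota_*$, then $\tilde C/\iota$ has genus $n$. Moreover
$f_*\iota_*=f_*$, so $f\circ\iota-f$ is constant. As $f$ is birational onto
$C$, either $\iota=1$ or $\iota$ has no fixed point. In both cases $\tilde C$
depends on $3n-3$ parameters.

All these moduli spaces are defined over $\QQ$, and the lemma follows.
\end{proof}

\section{Degenerations of torus rank one}\label{sec:boundary}

From now on $g=n+1$. Let $\Acal_g'=\Acal_g\sqcup\partial\Acal_g'$ be Mumford's
partial compactification, which is obtained by adding the degenerations of
torus rank one \cite[\S 1]{Mu}. The points of $\partial\Acal_g'$ are the
isomorphism classes of triples $(B,\Xi,b)$ with $(B,\Xi)\in\Acal_n$ and
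$b\in B$. Write $\tau\in\HH_g$ as
$$
\tau=\begin{pmatrix} t&-b^{\,\top}\\ -b&\sigma\end{pmatrix},
\qquad q=e^{2\pi i t},
$$
with $b\in\CC^n$ and $\sigma\in\HH_n$. Near a boundary point, $\Acal_g'$ is a
finite quotient of a smooth chart with coordinates $(q,b,\sigma)$, in which
the boundary is $q=0$. We denote the coordinates on $\CC^g=\CC\times\CC^n$ by
$(w,z)$.

\begin{proposition}\label{prop:reach}
Let $N\subseteq\Acal_g$ be an irreducible subvariety of codimension $c<n$.
Then the closure of $N$ in $\Acal_g'$ meets $\partial\Acal_g'$.
\end{proposition}

\begin{proof}
Let $\tilde N\subseteq\HH_g$ be the preimage of $N$, and $W$ its conormal
space at a smooth point. A non-zero quadratic form has at most two linear
factors, and $\dim\PP(W)<g-1$. So some linear form divides no non-zero element
of $W$. The group $\Sp(2g,\RR)$ is transitive on $\HH_g$, and the stabilizer
$U(g)$ is transitive on the linear forms up to scalars. Hence some
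$h\in\Sp(2g,\RR)$ takes our point to $i\cdot 1_g$ and our linear form to a
multiple of $w$. The conormal space of the block diagonal locus
$\{i\}\times\HH_n$ consists of the quadratic forms divisible by $w$. Thus
$h\tilde N$ meets $\{i\}\times\HH_n$ transversally at some point. This
persists when $h$ is moved slightly, so we may take $h\in\Sp(2g,\QQ)$.

The image $N'$ of $h\tilde N$ in $\Acal_g$ is then a Hecke translate of $N$,
and in particular algebraic. By transversality, its preimage in
$\Acal_1\times\Acal_n$ has a component $V$ of codimension at most $c$ that
dominates $\Acal_1$. Take the closure of $V$ in the product
$\Acal_1^*\times\Acal_n^*$ of the Satake compactifications. Its fibre over the
cusp $\infty\in\Acal_1^*$ is non-empty and has codimension at most $c$ in
$\Acal_n^*$. Since $\Acal_n^*\setminus\Acal_n$ has codimension $n>c$, this
fibre meets $\Acal_n$.

So $N'$ contains a one-parameter family of products $E_s\times B_s$ in which
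$E_s$ degenerates and $B_s$ does not. After a finite base change this family
is isogenous to a family in $N$. The torus rank of the semi-abelian limit is
invariant under isogeny, so it equals one for both families.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $(B,\Xi,b)\in\partial\Acal_g'$ be the limit of a sequence of points
$(X_\nu,\Theta_\nu)\in N_{g,1}$ with $\rho(X_\nu)=1$. Then either $b$ is a
difference of two singular points of $\Xi$, or $\Xi$ and $\Xi_b$ are smooth
and tangent to each other at infinitely many points.
\end{proposition}

\begin{proof}
Put $u=e^{\pi i(2w+t)}$. As in \cite{Mu}, the theta function of $\tau$ is
$$
F=\sum_{k\in\ZZ}q^{k(k-1)/2}\,u^k\,\xi(\sigma,z-kb).
$$
For $u\in\CC^*$ it extends holomorphically across $q=0$, where it becomes
$\xi(z)+u\,\xi(z-b)$. Choose period matrices $\tau_\nu$ for $X_\nu$ with
$(q_\nu,b_\nu,\sigma_\nu)\to(0,b,\sigma)$, and irreducible curves
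$S_\nu\subseteq\Sing(\Theta_\nu)$.

Write $(w,z)=\tau_\nu\alpha+\beta$ with $\beta\in\RR^g$ and
$\alpha=(\alpha_0,\alpha')\in\RR\times\RR^n$. Then $\alpha_0$ induces a map
$S_\nu\to\RR/\ZZ$, and this map is surjective. Otherwise it would lift to a
real harmonic function on the normalization of $S_\nu$, and so be constant.
The $(1,0)$-part of the differential of $\alpha_0$ would then vanish on
$S_\nu$, against (A).

Fix $r\in\RR$. By surjectivity there is a point $(w,z)$ over $S_\nu$ with
$$
\alpha_0=-\frac12-\frac{r}{2\pi\,{\rm Im}\,t_\nu},\qquad
\alpha'\in[0,1]^n,\qquad\beta\in[0,1]^g.
$$
At this point
$$
\log|u|=r+2\pi\,{\rm Im}\,b_\nu\cdot\alpha',\qquad
z\in-\alpha_0b_\nu+\sigma_\nu[0,1]^n+[0,1]^n.
$$
As $\nu\to\infty$ we have $\alpha_0\to-1/2$, and a subsequence of the points
$(u,z)$ converges to some $(u_r,z_r)\in\CC^*\times\CC^n$. Here $z_r$ and
$\log|u_r|-r$ are bounded independently of $r$. The equations
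$F=\partial F/\partial u=dF=0$ pass to the limit and give
$$
\xi(z_r)=\xi(z_r-b)=0,\qquad d\xi(z_r)+u_r\,d\xi(z_r-b)=0.
$$
Suppose $b$ is not a difference of singular points. Then $d\xi(z_r)$ and
$d\xi(z_r-b)$ are not both zero, so neither is. Thus $\Xi$ and $\Xi_b$ are
smooth and tangent at $z_r$, and $z_r$ determines $u_r$. As $r$ varies, $u_r$
takes infinitely many values, and so does $z_r$. Being bounded, the $z_r$ give
infinitely many points of $B$.
\end{proof}

\section{The codimension of $N_{g,1}$}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $g=4$ and $g=5$ the theorem is read off from the following classical
results, which are surveyed in \cite{CM} and \cite[\S 1]{CG1}. By Beauville
\cite{Be}, the components of $N_{4,1}$ are $\Hcal_4$ and $\Acal_{4,(1,3)}$,
both of dimension $7$. By Beauville, Donagi and Debarre \cite{Be,Do,D1}, the
components of $N_{5,1}$ are $\Jcal_5$, of dimension $12$, the locus
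$\Acal_{5,(1,4)}$, of dimension $11$, and three others, of dimensions $10$,
$9$ and $9$. These results play no role in the rest of the proof.

Let $g\geq 6$, so that $n\geq 5$, and suppose that a component $N$ of
$N_{g,1}$ has codimension at most $3$. By Proposition \ref{prop:reach} its
closure meets $\partial\Acal_g'$. Let $M$ be a component of the intersection.
The boundary is locally given by one equation, so
\begin{equation}\label{eq:dimM}
\dim M=\dim N-1\geq\binom{n+1}{2}+n-3.
\end{equation}
By (B) the points with $\rho=1$ are dense in $N$ for the classical topology.
Hence Proposition \ref{prop:limit} applies to every point of $M$.

Let $D$ be the image of $M$ in $\Acal_n$, and $c$ its codimension. Let
$(B,\Xi)\in D$ be very general, and let $Z$ be a component of
$\{b\in B:(B,\Xi,b)\in M\}$. By \eqref{eq:dimM} we have
$$
n\geq\dim Z=\dim M-\dim D\geq n-3+c.
$$
So $c\leq 3<n-1$, and Proposition \ref{prop:heat} applies. In particular
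$\rho(B)=1$.

\begin{claim}\label{cl:one}
The set $T_b$ is infinite for general $b\in Z$. Moreover $c=1$ and
$\dim Z=n-2$.
\end{claim}

\begin{proof}[Proof of the claim]
By Proposition \ref{prop:heat}(i), the differences of singular points of $\Xi$
form a set of dimension at most $2c-2<n-3+c$. A general $b\in Z$ is therefore
not such a difference, and $T_b$ is infinite by Proposition \ref{prop:limit}.
Lemma \ref{lem:dim}(i) now gives $\dim Z\leq n-2$, so $c\leq 1$. If $c=0$,
then $\Xi$ is smooth. This contradicts Proposition \ref{prop:class}, which
applies to a very general $b\in Z$ because $\dim Z>0$. So $c=1$ and
$\dim Z=n-2$.
\end{proof}

\begin{claim}\label{cl:two}
One has $\dim M\leq 3n+1$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $b\in Z$ be very general. Then $(B,\Xi,b)$ is a very general point of $M$,
so it cannot be defined over a field of transcendence degree less than
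$\dim M$. By Claim \ref{cl:one} and Proposition \ref{prop:heat}(ii), the
hypotheses of Proposition \ref{prop:two} hold. So there is a curve of tangency
$C$ for $b$ with $m(C)\leq 2$. By Proposition \ref{prop:class} there is a
point $p\in\tilde C$ with $f(p)\in\Sing(\Xi)$. By Lemma \ref{lem:moduli} the
pair $(\tilde C,p)$ is defined over an algebraically closed field
$K\subset\CC$ of transcendence degree at most $3n+1$.

On an abelian variety over $K$, all closed subgroups and all symmetric line
bundles are defined over $K$. So the quotient $f_*\colon J\to B$, the divisor
$\Xi$ and its finitely many singular points are defined over $K$. The same
then holds for the map $f$, since $f(p')=f(p)+f_*(p'-p)$. Finally, choose a
$K$-point $z$ of $C$ that lies in $T_b$. The point $z-b$ belongs to the finite
fibre $\gamma^{-1}(\gamma(z))$, so it is a $K$-point, and so is $b$. Thus
$(B,\Xi,b)$ is defined over $K$.
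\end{proof}

Claim \ref{cl:two} and \eqref{eq:dimM} give $n(n-3)\leq 8$, which is false for
$n\geq 5$. Hence for $g\geq 6$ every component of $N_{g,1}$ has codimension at
least $4$.
\end{proof}

\end{document}
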